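\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\rep}{\overline{\rho}}
\newcommand{\Nq}{N\mathfrak{q}}

\title{\textbf{A short proof of the $S$-unit criterion for asymptotic Fermat of signature $(r,r,p)$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a prime $r\geq 5$ and a totally real field $K$, and put $K^+=K(\zeta_r+\zeta_r^{-1})$. Mocanu proved that a bound, at a prime $\fP\mid 2$, on the solutions of an $S$-unit equation over $K^+$ excludes non-trivial, primitive solutions of $x^r+y^r=z^p$ with $\fP\mid z$, for all large primes $p$. We give a shorter proof by the modular method. Because $r$ is odd, $-xy$ is a square modulo $\fP^p$, and so an explicit twist of the Frey curve has multiplicative reduction at $\fP$. This makes the image of inertia arguments unnecessary, and each newform is discarded by means of a single Hecke eigenvalue.
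\end{abstract}

\section{Introduction}

Since the proof of Fermat's Last Theorem \cite{W,TW}, the \textit{modular method} has been the main tool for studying the generalized Fermat equation
\[
ax^p+by^q=cz^r,\qquad 1/p+1/q+1/r<1 .
\]
The triple of exponents is its \textit{signature}. A solution in the ring of integers of a number field is \textit{non-trivial} if $xyz\neq0$, and \textit{primitive} if $x,y,z$ generate the unit ideal. Each such equation has finitely many primitive integer solutions, by Darmon and Granville \cite{DG}. The modular method allows a prime exponent $p$ to vary, and runs as follows.
\begin{itemize}
\item[\textbf{Step 1.}] \textbf{Frey curve.} From a solution, build an elliptic curve $E$ whose discriminant is a $p$-th power away from a fixed set of primes.
\item[\textbf{Step 2.}] \textbf{Level lowering.} Show that $E$ is congruent modulo $p$ to a member of a finite list of newforms which does not depend on the solution.
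\item[\textbf{Step 3.}] \textbf{Elimination.} Rule out every newform on the list.
\end{itemize}

This note is about the equation
\begin{equation}\label{rrp}
x^r+y^r=z^p,
\end{equation}
where $r\geq5$ is a fixed prime. Freitas \cite{F} constructed Frey curves over real cyclotomic fields for it, and more generally for $x^r+y^r=dz^p$. Freitas and Najman \cite{FN} used one of these curves to exclude integer solutions with $2\mid x+y$ or $r\mid x+y$, for infinitely many $d$ and a positive density of exponents $p$. Over totally real fields, Mocanu \cite{M} adapted the work of Freitas and Siksek \cite{FS} on the Fermat equation, and obtained an $S$-unit criterion for \eqref{rrp} to have no solutions with $z$ divisible by a given prime above $2$. Jha and Sahoo \cite{JS} extended her argument to odd $d$. For recent results on integer solutions with $z$ odd, which use a hyperelliptic Frey curve, see \cite{BCDF}.

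\subsection{Our Results}

Let $K$ be a totally real field and $\zeta_r$ a primitive $r$-th root of unity. The field $K^+:=K(\zeta_r+\zeta_r^{-1})$ is again totally real. Write $S$ for the set of primes of $K^+$ dividing $2r$, and $\cO_S^*$ for the group of $S$-units. We give a new proof of the main theorem of \cite{M}.

\begin{theorem}[{Mocanu \cite[Theorem 4]{M}}]\label{main}
Let $\fP$ be a prime of $K^+$ above $2$ such that
\begin{equation}\label{H}
\max(|v_\fP(\lambda)|,|v_\fP(\mu)|)\leq 4v_\fP(2)\quad\text{whenever }\lambda,\mu\in\cO_S^*\text{ and }\lambda+\mu=1 .
\end{equation}
Then there is a constant $B_{K,r}$ such that, for primes $p>B_{K,r}$, no non-trivial, primitive solution $(x,y,z)\in\cO_{K^+}^3$ of \eqref{rrp} satisfies $\fP\mid z$. In particular, no such solution in $\cO_K^3$ has $z$ divisible by the prime of $K$ below $\fP$.
\end{theorem}

In \cite{M} and \cite{JS} the Frey curve $E$ is only shown to be \textit{potentially} multiplicative at $\fP$, which leaves the exponent of $\fP$ in the level undetermined. Those proofs therefore compute the image of inertia at $\fP$ on $E[p]$. They enlarge $p$ to make the newform rational, and obtain an elliptic curve $E'$ from a refined Eichler--Shimura theorem \cite[Corollary 2.2]{FS}. That refinement is proved by twisting the newform and comparing its level with the Serre level, through a theorem of Jarvis. They then enlarge $p$ again to give $E'$ full $2$-torsion, and compare images of inertia to find the reduction type of $E'$ at $\fP$.

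Our starting point is that $-x/y$ has odd order modulo $\fP^p$, and hence is a square. As a result, for every $K$ and $\fP$, and whichever factor of $x^r+y^r$ is divisible by $\fP$, the twist of $E$ by an explicit cyclotomic number is multiplicative at $\fP$ (Proposition \ref{frey}). The level is then exactly divisible by $\fP$, so the classical Eichler--Shimura theorem applies and the reduction type of $E'$ is read off from its conductor. We need neither inertia argument, nor the refinement. The two enlargements of $p$ become one congruence (Proposition \ref{eliminate}).

The proof is not elementary. It uses the four general theorems of Section \ref{background}, on which the earlier proofs also depend. Everything else is textbook material or is proved here, including the $2$-torsion and $S$-unit steps, for which \cite{M} refers to the literature.

Several of the ideas have earlier sources. The closest is \cite[Proposition 2.2]{FN}, where multiplicative reduction above $2$ is established for $K=\Q$ and $2\mid x+y$ using Papadopoulos' tables. Our change of variables at $\fP$ is the classical one for Frey curves \cite[\S4.1]{Serre}. Bounding $p$ by comparing traces goes back to Mazur (see \cite[\S4.3]{Serre}), and Kraus \cite{Kraus} uses eigenvalues modulo $4$ in this way for the Fermat equation over totally real fields. Lemma \ref{katz} is a known consequence of a theorem of Katz \cite{Katz}; see \cite[Lemma 7.5]{SS}. Lemma \ref{sunit} condenses an argument of \cite{FS}.

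\begin{remark}
As in \cite{M}, the constant $B_{K,r}$ is effectively computable if all elliptic curves over $K^+$ are modular; see \eqref{bound}.
\end{remark}

The applications in \cite{M} come from a sufficient condition for \eqref{H}. For completeness we prove it as well, in the following form.

\begin{theorem}[{cf.\ \cite[Theorem 6]{M}}]\label{main2}
Suppose that $K^+$ has odd narrow class number and only one prime above $r$, and that $K(\zeta_r)$ has only one prime above $2$. Then \eqref{H}, and with it the conclusion of Theorem \ref{main}, holds for the prime $\fP$ of $K^+$ above $2$.
\end{theorem}

\subsection{Notational conventions}

We put $e:=v_\fP(2)$. Congruences modulo powers of $\fP$ take place in the localization of $\cO_{K^+}$ at $\fP$. A prime $\fq$ has residue field $\F_\fq$, of order $\Nq$. For an elliptic curve $E$ of conductor $\cN_E$, we write $\Delta_\fq$ for its minimal discriminant at $\fq$ and $\rep_{E,p}$ for the Galois representation on $E[p]$. We set
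\[
\cN_p:=\cN_E\Big/\prod_{\fq\,\|\,\cN_E,\ \ p\,\mid\, v_\fq(\Delta_\fq)}\fq .
\]

A \textit{newform} $\ff$ is a cuspidal Hilbert newform of parallel weight $2$ and trivial character. There are finitely many of each level. The Hecke eigenvalues $a_\fq(\ff)$ are algebraic integers and generate a number field $\Q_\ff$. If $\varpi\mid p$ is a prime of $\Q_\ff$, and $\fq$ divides neither $p$ nor the level, then the residual representation $\rep_{\ff,\varpi}$ is unramified at $\fq$, with Frobenius trace $a_\fq(\ff)\bmod\varpi$.

\section{Constructing the Frey Elliptic Curve}\label{construction}

In this section $(x,y,z)\in\cO_{K^+}^3$ is a non-trivial, primitive solution of \eqref{rrp} with $\fP\mid z$ and prime exponent $p>4e$. By \eqref{rrp}, the numbers $x,y,z$ are pairwise coprime.

\subsection{The Factors of \texorpdfstring{$x^r+y^r$}{the Equation}}

For $0\leq k\leq (r-1)/2$ put $\omega_k:=\zeta_r^k+\zeta_r^{-k}$ and
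\[
f_k:=x^2+\omega_kxy+y^2=(x+\zeta_r^ky)(x+\zeta_r^{-k}y).
\]
Squaring \eqref{rrp} gives
\begin{equation}\label{product}
f_0\prod_{k\geq1}f_k^2=z^{2p}\neq0 .
\end{equation}
For $k\neq l$, only primes above $r$ divide $\omega_k-\omega_l=\zeta_r^{-k}(1-\zeta_r^{k+l})(1-\zeta_r^{k-l})$.

\begin{lemma}\label{factors}
\begin{enumerate}
\item A prime $\fq\nmid r$ divides at most one $f_k$, and $p\mid v_\fq(f_k)$ for all $k$.
\item There is $u\in K^+$ with $v_\fP(u)=0$ and $u^2\equiv-xy\pmod{\fP^p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\fq$ divides $f_k$ and $f_l$ with $k\neq l$, then it divides $f_k-f_l=(\omega_k-\omega_l)xy$. It therefore divides $xy$ and $x^2+y^2$, although $x$ and $y$ are coprime. The second claim now follows from \eqref{product}.

(ii) The $\fP$-adic unit $w:=-x/y$ satisfies $w^r=1-z^p/y^r\equiv1\pmod{\fP^p}$. Take $u:=yw^{(r+1)/2}$, so that $u^2\equiv y^2w=-xy$.
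\end{proof}

\subsection{Frey Elliptic Curve}

By \eqref{product} and Lemma \ref{factors}, there is an index $k$ with $\fP^p\mid f_k$. As $r\geq5$, we can pick indices $l,m$ with $k,l,m$ distinct. We scale $f_l$ and $f_m$ so that both become congruent to $-xy$ modulo $\fP^p$:
\[
B:=\frac{f_l}{\omega_k-\omega_l}=-xy+\frac{f_k}{\omega_k-\omega_l},\qquad
C:=\frac{f_m}{\omega_k-\omega_m}=-xy+\frac{f_k}{\omega_k-\omega_m}.
\]
Their difference is
\[
A:=C-B=\frac{(\omega_m-\omega_l)f_k}{(\omega_k-\omega_l)(\omega_k-\omega_m)} .
\]
Thus $A,B,C$ have the same valuations as $f_k,f_l,f_m$ at every prime not dividing $r$. Our Frey curve over $K^+$ is
\begin{equation}\label{E}
E:\ Y^2=X(X-A)(X+B),\qquad \Delta=2^4(ABC)^2\neq0 .
\end{equation}
It is the quadratic twist by $(\omega_k-\omega_l)(\omega_k-\omega_m)$ of the curve used in \cite{M}, which comes from \cite{F}.

\subsection{Arithmetic Invariants}

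\begin{proposition}\label{frey}
\begin{enumerate}
\item At every $\fq\notin S$ the curve $E$ is semistable and $p\mid v_\fq(\Delta_\fq)$.
\item At $\fP$ the reduction is multiplicative, $p\nmid v_\fP(\Delta_\fP)$ and $v_\fP(j_E)\leq 8e-2p$.
\end{enumerate}
Consequently $\cN_p$ is supported on $S$ and $v_\fP(\cN_p)=1$.
\end{proposition}

\begin{proof}
Recall that an integral Weierstrass equation with smooth or nodal reduction is minimal.

(i) By Lemma \ref{factors}(i), the numbers $A,B,C$ are $\fq$-integral, their valuations are multiples of $p$, and at least two of them are units at $\fq$. They are the differences of the roots $0,A,-B$. So the cubic in \eqref{E} has no triple root modulo the odd prime $\fq$, and (i) follows.

(ii) We have $A\equiv0$ and $B\equiv u^2\pmod{\fP^p}$, with $u$ as in Lemma \ref{factors}(ii). Replacing $(X,Y)$ by $(4X,\,8Y+4uX)$ turns \eqref{E} into
\[
Y^2+uXY=X^3+\frac{B-A-u^2}{4}X^2-\frac{AB}{16}X .
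\]
Since $p>4e$, this equation is $\fP$-integral and reduces to the nodal cubic $Y^2+uXY=X^3$. Its discriminant is $2^{-8}(ABC)^2$, so
\[
-v_\fP(j_E)=v_\fP(\Delta_\fP)=2v_\fP(A)-8e .
\]
Here $v_\fP(A)$ is a positive multiple of $p$, and the prime $p>4e$ does not divide $8e$.
\end{proof}

\section{Theoretical Background}\label{background}

We use the following four results, in which $F$ is any totally real field.

\subsection{Modularity}

\begin{theorem}[{Freitas, Le Hung, Siksek \cite{FLS}; see \cite[Theorem 5]{FS}}]\label{modularity}
The non-modular elliptic curves over $F$ have only finitely many $j$-invariants.
\end{theorem}

\subsection{Irreducibility}

\begin{theorem}[{Freitas, Siksek \cite{FS2}; see \cite[Theorem 6]{FS}}]\label{irred}
There is an effective constant $C_F$ such that $\rep_{E,p}$ is irreducible whenever $p>C_F$ is prime and the elliptic curve $E/F$ is semistable at the primes above $p$.
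\end{theorem}

The reference takes $F/\Q$ to be Galois. The general case follows by passing to the Galois closure, over which $E$ is still semistable above $p$.

\subsection{Level Lowering}

\begin{theorem}[{Fujiwara, Jarvis, Rajaei; see \cite[Theorem 7]{FS}}]\label{ll}
Let $p>4[F:\Q]$ be prime and let $E/F$ be a modular elliptic curve with $\rep_{E,p}$ irreducible. Assume that at each $\fq\mid p$ the curve is semistable and $p\mid v_\fq(\Delta_\fq)$. Then $\rep_{E,p}\sim\rep_{\ff,\varpi}$ for some newform $\ff$ of level $\cN_p$ and some prime $\varpi\mid p$ of $\Q_\ff$.
\end{theorem}

Our bound on $p$ implies the conditions in the reference, namely that $p\geq5$, that the ramification indices above $p$ are less than $p-1$, and that $\Q(\zeta_p)^+\not\subseteq F$.

\subsection{Eichler--Shimura}

\begin{theorem}[{Blasius, Hida; see \cite[Theorem 8 and the lines after it]{FS}}]\label{es}
Let $\ff$ be a newform over $F$ of level $\cN$ with $\Q_\ff=\Q$. If some prime divides $\cN$ exactly once, then $\ff$ has the same $L$-function as an elliptic curve over $F$ of conductor $\cN$.
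\end{theorem}

\section{Proof of Theorem \ref{main}}

We first turn hypothesis \eqref{H} into a statement about Hecke eigenvalues. This part involves neither the Frey curve nor the exponent $p$.

\begin{lemma}\label{sunit}
Assume \eqref{H}. If an elliptic curve over $K^+$ has full $2$-torsion and good reduction outside $S$, then its $j$-invariant is $\fP$-integral.
\end{lemma}

\begin{proof}
The curve is a twist of a Legendre curve with parameter $\lambda\in K^+\setminus\{0,1\}$. With $\mu:=1-\lambda$ and $t:=\lambda\mu$, its $j$-invariant is
\begin{equation}\label{j}
j=2^8\frac{(1-t)^3}{t^2}=2^8t^{-2}-3\cdot2^8t^{-1}+3\cdot 2^8-2^8t .
\end{equation}
For $\fq\notin S$, a non-zero value of $v_\fq(t)$ would give $v_\fq(j)<0$. Hence $t\in\cO_S^*$. The roots $\lambda,\mu$ of $T^2-T+t$ are then $S$-integers with product $t$, so they are $S$-units. By \eqref{H}, their valuations at $\fP$ lie in $[-4e,4e]$. These valuations are not both positive, because $\lambda+\mu=1$. Thus $-8e\leq v_\fP(t)\leq4e$, and all four terms on the right of \eqref{j} are $\fP$-integral.
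\end{proof}

\begin{lemma}\label{katz}
Let $E'/K^+$ be an elliptic curve with $4\mid\#E'(\F_\fq)$ for all but finitely many $\fq$. Then $E'$ is isogenous over $K^+$ to a curve with full $2$-torsion.
\end{lemma}

\begin{proof}
Write $E':Y^2=g(X)$ with $g$ a monic cubic. For almost all $\fq$ the order of $E'(\F_\fq)$ is even, so $g$ has a root modulo $\fq$. By Chebotarev's theorem, the Galois group of $g$ contains no $3$-cycle. So $g$ has a root in $K^+$, and we may take $g=X(X^2+aX+b)$. If $a^2-4b$ is a square, then $E'$ has full $2$-torsion. If $b$ is a square, then the $2$-isogenous curve $Y^2=X\big((X-a)^2-4b\big)$ has full $2$-torsion.

Suppose that neither is a square. A group is never the union of two proper subgroups, so some Galois automorphism moves both $\sqrt{a^2-4b}$ and $\sqrt b$. By Chebotarev's theorem, $a^2-4b$ and $b$ are both non-squares modulo infinitely many $\fq$. Take such a $\fq$ of large norm. Then $(0,0)$ is the only point of order $2$ in $E'(\F_\fq)$. As $4\mid\#E'(\F_\fq)$, it is the double of a point $(X_0,Y_0)\in E'(\F_\fq)$. The duplication formula gives $(X_0^2-b)^2/(4Y_0^2)=0$, so $b$ is a square modulo $\fq$, a contradiction.
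\end{proof}

\begin{proposition}\label{eliminate}
Assume \eqref{H}. Let $\ff$ be a newform over $K^+$ whose level $\cN$ is supported on $S$ and satisfies $v_\fP(\cN)=1$. Then $a_\fq(\ff)\notin\Nq+1+4\Z$ for some prime $\fq\notin S$.
\end{proposition}

\begin{proof}
Suppose not. Then $a_\fq(\ff)\in\Z$ for all $\fq\notin S$, so $\Q_\ff=\Q$ by strong multiplicity one. Theorem \ref{es} gives an elliptic curve $E'$ of conductor $\cN$, and $\#E'(\F_\fq)=\Nq+1-a_\fq(\ff)$ is divisible by $4$ for all $\fq\notin S$. Isogenies preserve the conductor, so Lemma \ref{katz} gives a curve of conductor $\cN$ with full $2$-torsion. This curve has good reduction outside $S$ and multiplicative reduction at $\fP$, which contradicts Lemma \ref{sunit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal F$ be the finite set of newforms over $K^+$ whose level divides $\prod_{\fq\in S}\fq^{2+6v_\fq(2)}$ and is exactly divisible by $\fP$. For each $\ff\in\mathcal F$, choose $\fq=\fq_\ff$ as in Proposition \ref{eliminate} and form the positive integer
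\[
D_\ff:=\Nq\prod_{\substack{a\,\in\,\Nq+1+4\Z\\ |a|\,\leq\,\Nq+1}}\big|\mathrm{Norm}_{\Q_\ff/\Q}(a_\fq(\ff)-a)\big| .
\]
By Theorem \ref{modularity}, there is $J\geq0$ such that every elliptic curve over $K^+$ with $v_\fP(j)<-J$ is modular. Put
\begin{equation}\label{bound}
B_{K,r}:=\max\big\{\,r,\ \ 4[K^+:\Q]+J,\ \ C_{K^+},\ \ D_\ff\ (\ff\in\mathcal F)\,\big\}.
\end{equation}
(To remove the dependence on $\fP$, take the largest value over the primes above $2$ that satisfy \eqref{H}.)

Suppose that there is a non-trivial, primitive solution with $\fP\mid z$ and $p>B_{K,r}$. Then $p>4e$, so Section \ref{construction} provides the curve $E$, and no prime above $p$ lies in $S$. By Proposition \ref{frey}(ii) we have $v_\fP(j_E)\leq 8e-2p<-J$, so $E$ is modular. By Proposition \ref{frey}(i), Theorems \ref{irred} and \ref{ll} apply, and $\rep_{E,p}\sim\rep_{\ff,\varpi}$ for a newform $\ff$ of level $\cN_p$. The conductor exponent of an elliptic curve at a prime $\fq\nmid3$ is at most $2+6v_\fq(2)$ \cite[Theorem IV.10.4]{Sil2}. Together with the last assertion of Proposition \ref{frey}, this shows that $\ff\in\mathcal F$.

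Let $\fq=\fq_\ff$. It does not divide $p$, since $p>D_\ff\geq\Nq$. Comparing traces of Frobenius at $\fq$ gives $a_\fq(\ff)\equiv a\pmod\varpi$, where
\[
a=\begin{cases}
\Nq+1-\#E(\F_\fq)&\text{if $E$ has good reduction at }\fq,\\
\pm(\Nq+1)&\text{if $E$ has multiplicative reduction at }\fq.
\end{cases}
\]
In the first case $4\mid\#E(\F_\fq)$, because $E$ has full $2$-torsion and $\fq$ is odd, and $|a|\leq2\sqrt{\Nq}$ by Hasse's bound. In the second case, note that $\Nq+1$ is even. Either way $a\in\Nq+1+4\Z$ and $|a|\leq\Nq+1$. Hence $p\mid D_\ff$, which is impossible as $0<D_\ff<p$.

The last assertion of the theorem follows, since a primitive solution over $\cO_K$ is also primitive over $\cO_{K^+}$.
\end{proof}

\section{Proof of Theorem \ref{main2}}

The descent in the last paragraph of the following proof is the one in \cite{M}.

\begin{proof}[Proof of Theorem \ref{main2}]
We claim that $K(\zeta_r)$ is the only quadratic extension of $K^+$ that is unramified at all finite primes not dividing $r$. A second one would generate with it a biquadratic extension. The inertia group at the prime above $r$ would be tame, hence cyclic, and so would fix a quadratic subextension. That subextension would be unramified at every finite prime, although the narrow class number is odd.

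Suppose that \eqref{H} fails. The maps $(\lambda,\mu)\mapsto(\mu,\lambda)$ and $(\lambda,\mu)\mapsto(1/\lambda,-\mu/\lambda)$ preserve the solutions of the $S$-unit equation, so some solution has $v_\fP(\lambda)>4e$. There are finitely many solutions \cite[Theorem IX.4.1]{Sil1}, and we take one with $v_\fP(\lambda)$ maximal. By Hensel's lemma, $\mu=1-\lambda$ is a square in the completion at $\fP$. Thus $\fP$ splits completely in $K^+(\sqrt\mu)$, which is therefore unramified at the finite primes not dividing $r$ and different from $K(\zeta_r)$. By the claim, $\mu=\tau^2$ with $\tau\in\cO_S^*$.

The $S$-integers $1\pm\tau$ have product $\lambda$, so they are $S$-units. Choose the sign of $\tau$ so that $v_\fP(1-\tau)>2e$. Then $v_\fP(1+\tau)=e$, and
\[
\lambda':=\Big(\frac{1-\tau}{1+\tau}\Big)^2,\qquad \mu':=\frac{4\tau}{(1+\tau)^2}
\]
is a solution with $v_\fP(\lambda')=2v_\fP(\lambda)-4e>v_\fP(\lambda)$, a contradiction.
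\end{proof}

\begin{remark}
Theorem \ref{main2} contains \cite[Theorem 6]{M}. There the narrow class number of $K^+$ is odd, and $r$ is inert in $K$, so that $K^+$ has one prime above $r$. Moreover, $\fP$ is the only prime of $K^+$ above $2$, and $\pi_r:=\zeta_r+\zeta_r^{-1}-2$ is not a square modulo $\fP^{4e+1}$. Since $\pi_r=(\zeta_r^s-\zeta_r^{-s})^2$ for $s=(r+1)/2$, we have $K(\zeta_r)=K^+(\sqrt{\pi_r})$, and so $\fP$ does not split in $K(\zeta_r)$.
\end{remark}

\end{document}
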